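# A main gap for long EF games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under PFA, linear orders of cardinality $\aleph_1$ that are equivalent in the Ehrenfeucht–Fraïssé game of length $\omega^2+1$ are isomorphic. So the Hyttinen–Tuuri non-structure theorem for unstable theories needs its cardinal arithmetic. Under a forcing axiom, consistent for a proper class of cardinals $\mu$, we prove a dichotomy for large enough $\mu$: a game of fixed length $<\mu^+$ classifies the colored models of $T$ of cardinality $\mu^+$ if and only if $T$ is monadically NIP. The non-structure half is proved in ZFC, for every theory with the independence property.

## §0 Introduction

Tuuri [Tur90] asked whether ZFC provides non-isomorphic models of cardinality $\aleph_1$ that the Ehrenfeucht–Fraïssé (EF) game of length $\omega^3$ cannot tell apart. After [Sh:836] and [HvSh:866] had treated larger cardinals, Shelah [Sh:907] found such a pair, good for all countable lengths. These models are built for the purpose. The problem behind them, set out in [Sh:897], concerns the models of a given theory. For a complete first order $T$ and a regular uncountable $\lambda$, consider:

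$(*)_{T,\lambda}$ $\quad T$ has two non-isomorphic models of cardinality $\lambda$ that are $\mathrm{EF}_{\zeta,\lambda}$-equivalent for every $\zeta<\lambda$.

**0.1 Question.** For which theories does ZFC prove $(*)_{T,\lambda}$? Is instability enough?

Hyttinen and Tuuri [HyTu91] proved $(*)_{T,\lambda}$ for countable unstable $T$ when $\lambda^{<\lambda}=\lambda$. Shorter games are treated under weaker hypotheses in [HySh:474] and [Sh:897, §4]. For theories that are not strongly dependent, [Sh:897] obtains examples by forcing.

Shelah conjectured in [Sh:897, §1] that if his strengthened game $\mathrm{EF}^+$ fails to classify the models of $T$ at every fixed length, then $(*)_{T,\lambda}$ holds for all large regular $\lambda$. By [Sh:897, §4], unstable theories satisfy this hypothesis.

We show that instability is not enough and that the independence property is. Our structure theorems use a forcing axiom $\mathrm{Ax}(\mu)$, defined in 0.6. PFA implies $\mathrm{Ax}(\aleph_0)$. Relative to ZFC alone, it is consistent that $\mathrm{Ax}(\mu)$ holds for $\mu=\aleph_0$ and for a proper class of other $\mu$.

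A *colored* model is a model expanded by unary predicates. The notation $\mu^2$ means the ordinal product $\mu\cdot\mu$.

**0.2 Theorem.** Assume $\mathrm{Ax}(\mu)$. Any two $\mathrm{EF}_{\mu^2+1}$-equivalent colored linear orders of cardinality $\mu^+$ are isomorphic.

Thus Tuuri's question for linear orders is independent of ZFC. Also, Shelah's conjecture is not provable in ZFC, since it can fail for dense linear orders.

A theory is *monadically NIP* if none of its colored models has the independence property. This notion comes from Baldwin and Shelah [BlSh85]. Linear orders and trees are examples.

**0.3 Theorem.** Let $T$ be complete with infinite models. Assume $\mathrm{Ax}(\mu)$ and $(2^{|T|})^+<\mu$, and let $\lambda=\mu^+$. The following are equivalent.

- (a) $T$ is monadically NIP.
- (b) Any two $\mathrm{EF}_{\mu^2+\omega}$-equivalent colored models of $T$ of cardinality $\lambda$ are isomorphic.
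- (c) Any two colored models of $T$ of cardinality $\lambda$ that are $\mathrm{EF}_{\zeta,\lambda}$-equivalent for all $\zeta<\lambda$ are isomorphic.

For universal theories the colors can be dropped, and the dividing line is NIP (4.8). The non-structure side needs neither colors nor the axiom.

**0.4 Theorem (ZFC).** Let $\mu$ be regular and $\lambda=\mu^+$. Suppose that $T$ has the independence property, $T\subseteq T_1$ and $|T_1|\le\mu$. Then $(*)_{T,\lambda}$ holds, witnessed by reducts of models of $T_1$.

In particular, every countable theory with the independence property answers Tuuri's question in ZFC.

In §1 we divide the monster model into independent blocks over a set, and bound the number of types in a block. In §2 we build an isomorphism by running different plays in different blocks. In §3 we prove the consistency of the axiom. In §4 we adapt the construction of [Sh:907] to prove 0.4.

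**0.5 Definition.** In the EF game of length $\zeta$ on $(M,N)$, the players AIS and ISO make $\zeta$ moves. At each move AIS names an element of $M$ or $N$, and ISO answers in the other model. ISO wins if the resulting pairs form a partial isomorphism. If she has a winning strategy, the models are *$\mathrm{EF}_\zeta$-equivalent*. They are *$\mathrm{EF}_{\zeta,\lambda}$-equivalent* if she has one even when AIS names fewer than $\lambda$ elements at each move.

**0.6 Definition.** Let $\mu$ be regular and $\lambda=\mu^+$.

1) $\mathbb P_\mu$ consists of the pairs $(w,s)$ such that:

- (a) $w$ is a partial function from $\lambda$ to $\lambda$, of size $<\mu$;
- (b) $s\subseteq\lambda$ is a set of fewer than $\mu$ ordinals of cofinality $\mu$;
- (c) if $\delta\in s$ and $\xi\in\delta\cap\operatorname{dom}w$, then $w(\xi)<\delta$.

Conditions are extended by enlarging both coordinates.

2) $\mathrm{Ax}(\mu)$ says that $\mu^{<\mu}=\mu$ and that any $\lambda$ dense subsets of $\mathbb P_\mu$ are met by a single filter.

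For $\mu=\aleph_0$ this poset is a variant of Baumgartner's forcing for adding a club with finite conditions [Ba84].

**0.7 Observation.** $\mathrm{Ax}(\mu)$ implies $2^\mu>\mu^+$.

*Proof.* For each $h:\mu\to2$, densely many conditions have $w(\xi)=1-h(\xi)$ for some $\xi<\mu$. So we can diagonalize against any $\mu^+$ such functions. $\square$

## §1 Blocks

Let $\mathfrak C$ be a monster model of a complete theory $T$. Parameter sets are small and tuples are finite.

**1.1 Definition.** A set $U\subseteq\mathfrak C\setminus A$ is *detached over $A$* if every $g\in\operatorname{Aut}(\mathfrak C/A)$ satisfies:

- (a) $g[U]=U$;
- (b) the map $g_U$, equal to $g$ on $U$ and to the identity elsewhere, is an automorphism.

A *block over $A$* is a minimal non-empty detached set.

**1.2 Observation.**

- (a) The blocks over $A$ partition $\mathfrak C\setminus A$.
- (b) If $A\subseteq B$, every block over $B$ lies in a block over $A$.
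- (c) If $\bar x_0,\dots,\bar x_{k-1}$ lie in distinct blocks over $A$ and $\bar x_i\equiv_A\bar y_i$ for each $i$, then $\bar x_0\dots\bar x_{k-1}\equiv_A\bar y_0\dots\bar y_{k-1}$.
- (d) An elementary bijection $f:A\to A'$ carries types over $A$ to types over $A'$, and thereby each block $U$ over $A$ to a block $f(U)$ over $A'$.

*Proof.* Detached sets are closed under complements in $\mathfrak C\setminus A$ (use $g\,g_U^{-1}$) and under finite intersections (use $(g_U)_{U'}$). They are closed under arbitrary intersections, since on any finite set $g_{\bigcap U_i}$ agrees with $g_U$ for a finite subintersection $U$. This gives (a).

If $U$ is detached over $A$, then $U\setminus B$ is detached over $B$, which gives (b). For (c), compose automorphisms supported on the individual blocks. For (d), extend $f$ to an automorphism. $\square$

**1.3 Example.** In a dense linear order without endpoints, the blocks over $A$ are the cuts over $A$. The action of $f$ on the types of tuples from a block $U$ is determined by $f(U)$.

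In the rest of this section, indiscernible sequences are indexed by $\mathbb Q$. An element $b$ *breaks* such a sequence if the sequence is not indiscernible over $b$.

**1.4 Fact** (Braunfeld and Laskowski [BL21, Theorem 1.1]). If $T$ is monadically NIP, then:

- (a) no element breaks both of two mutually indiscernible sequences (dp-minimality);
- (b) an indiscernible sequence broken by no element of a set $B$ is indiscernible over $B$ (endless indiscernible triviality).

The next claim is related to the type counting in [BL21]. What matters here is that blocks are canonical and that the bound does not depend on $M$.

**1.5 Claim.** Let $T$ be monadically NIP, $M\prec\mathfrak C$ and $\chi=2^{|T|}$. The tuples from any one block over $M$ realize at most $\chi$ types over $M$.

*Proof.* **Stage A: extraction.** Let $X$ be a set of $n$-tuples realizing more than $\chi$ types over $M$, and let $B$ be a set. For $i<|T|^+$ choose $\bar b_i,\bar b_i'\in X$, a tuple $\bar d_i$ from $M$ and a formula $\psi_i$ such that:

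- $\bar b_i$ and $\bar b_i'$ have the same type over $\{\bar d_j:j<i\}$;
- $\psi_i(\bar b_i,\bar d_i)\wedge\neg\psi_i(\bar b_i',\bar d_i)$.

This is possible because there are at most $\chi$ types over the earlier parameters. Pass to an infinite subsequence on which $\psi_i=\psi$. By Ramsey's theorem and compactness, replace it by a $B$-indiscernible sequence $\langle\bar b_i\bar b_i'\bar d_i:i\in\mathbb Q\rangle$ that retains every formula over $B$ true of all increasing tuples. We call this sequence *extracted from $X$ over $B$*.

Put $D=\langle\bar d_j:j\in\mathbb Q\rangle$. The formula $\psi(\bar b_0,\bar d_j)\leftrightarrow\psi(\bar b_0',\bar d_j)$ holds for $j<0$ and fails for $j=0$. By 1.4(b):

$(*)_1$ some coordinate of $\bar b_0\bar b_0'$ breaks $D$.

**Stage B: tuples whose coordinates have prescribed types over $M$ realize at most $\chi$ types over $M$.** Otherwise extract a sequence from them over $\emptyset$. Let $e_i$ be a fixed coordinate of $\bar b_i\bar b_i'$. The type of $e_i$ over $D$ does not depend on $i$, since this was so before extraction. Any two increasing tuples of the same length from $D$ have the same type over $e_i$ for large $i$, and hence over $e_0$. This contradicts $(*)_1$.

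**Stage C: weak orthogonality.** Write $\bar x\perp\bar y$ if $\operatorname{tp}(\bar x/M)$ and $\operatorname{tp}(\bar y/M)$ determine $\operatorname{tp}(\bar x\bar y/M)$. We show:

$(*)_2$ if $\bar x\not\perp\bar y$, then some $M$-indiscernible sequence $J$ of realizations of $\operatorname{tp}(\bar x/M)$ is broken by a coordinate $b$ of $\bar y$. Moreover, $\bar z\not\perp b$ for some tuple $\bar z$ from $J$.

Let $\mathfrak p$ be a global $M$-invariant extension of $\operatorname{tp}(\bar x/M)$. Choose $\bar x_0\equiv_M\bar x$ not realizing $\mathfrak p|M\bar y$. Complete it to a Morley sequence $J=\langle\bar x_i:i\in\mathbb Q\rangle$ of $\mathfrak p$ over $M$ in which $\bar x_i\models\mathfrak p|M\bar y$ for $i>0$. Then $J$ is indiscernible over $M$ but not over $M\bar y$, so 1.4(b) gives $b$. A Morley sequence of $\mathfrak p$ over $Mb$ has the same type over $M$ as $J$ and is not broken by $b$. This gives $\bar z$.

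**Stage D: detached sets.** Call non-algebraic types $p,p'\in S_1(M)$ *adjacent* if $\bar x\not\perp\bar y$ for some tuple $\bar x$ of realizations of $p$ and some tuple $\bar y$ of realizations of $p'$. Let $U$ be the set of realizations of the types in one connected component.

Suppose that $\bar x$ is from $U$, $\bar y$ is from $\mathfrak C\setminus U$, and $\bar x\not\perp\bar y$. By $(*)_2$ we have $\bar z\not\perp b$ for some $\bar z$ from $U$ and some $b\notin U\cup M$. Applying $(*)_2$ to the pair $(b,\bar z)$ shows that $\operatorname{tp}(b/M)$ is adjacent to the type of a coordinate of $\bar z$. This is a contradiction.

Hence $g(\bar x)\bar y\equiv_M\bar x\bar y$ for all such $\bar x,\bar y$ and all $g\in\operatorname{Aut}(\mathfrak C/M)$. So $U$ is detached.

**Stage E: each $p$ is adjacent to at most $\chi$ types.** Suppose not. For each adjacent $p'$, $(*)_2$ gives an $M$-indiscernible sequence $J$ of tuples of realizations of $p$ that is broken by a realization of $p'$. By Stage B there are at most $\chi^{\aleph_0}=\chi$ possibilities for $\operatorname{tp}(J/M)$. So we may fix one $J$, and one formula $\vartheta(x)$ over $J$ implying that $x$ breaks $J$, such that the solutions of $\vartheta$ realize more than $\chi$ types over $M$.

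Extract a sequence from these solutions over $J$. Then $D$ is indiscernible over $J$. Also $J$ is indiscernible over $D$, because the original $\bar d_j$ were in $M$. Both $b_0$ and $b_0'$ break $J$, and one of them breaks $D$ by $(*)_1$. This contradicts 1.4(a).

Thus each component has at most $\chi$ members. Stages B and D finish the proof. $\square$

## §2 Building the isomorphism

**2.1 Hypothesis.** $\mathrm{Ax}(\mu)$ holds and $\lambda=\mu^+$. The structures $M,N$ have cardinality $\lambda$, and their universes are small subsets of $\mathfrak C$. ISO has a winning strategy $\sigma$ in the game of length $\mu^2+1$ on $(M,N)$, and all maps produced by $\sigma$ are elementary in $\mathfrak C$. One of the following holds:

- (A) $\mathfrak C$ is a dense linear order without endpoints;
- (B) $T$ is monadically NIP, the universes of $M,N$ are elementary submodels of $\mathfrak C$, and $\chi^+<\mu$, where $\chi=2^{|T|}$.

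We shall find a bijection $F:M\to N$ that is elementary in $\mathfrak C$, such that each pair $(a,F(a))$ occurs in a play following $\sigma$.

A *position* is a sequence $p$ of moves of AIS, of length $<\mu^2$. Let $f_p$ be the map that $\sigma$ produces against $p$. We say that $p$ *admits* a pair $(\bar x,\bar y)$ of tuples from $\mathfrak C$ if $f_p\cup\{\bar x\mapsto\bar y\}$ is elementary. Since $\operatorname{cf}(\mu^2)=\mu$, the union of a chain of fewer than $\mu$ positions is a position.

**2.2 Choice.** Fix a large regular $\theta$, a well-order $<^*$ of $\mathcal H(\theta)$, and an increasing continuous sequence $\langle H_\alpha:\alpha<\lambda\rangle$ such that:

- (a) $H_0=\emptyset$;
- (b) for $\alpha>0$, $H_\alpha\prec(\mathcal H(\theta),\in,<^*)$ has size $\mu$ and includes $\mu\cup\{\mu,M,N,\mathfrak C,\sigma\}$;
- (c) $H_\alpha\in H_{\alpha+1}$, and $H_{\alpha+1}$ is closed under sequences of length $<\mu$.

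Put $H=\bigcup_\alpha H_\alpha$, $M_\alpha=M\cap H_\alpha$ and $N_\alpha=N\cap H_\alpha$. Then $M\cup N\subseteq H$. Call $\delta<\lambda$ *good* if it is a successor or has cofinality $\mu$. For good $\delta$, the set $H_\delta$ is closed under sequences of length $<\mu$.

**2.3 Definition.** 1) A *$\beta$-run* is a position $r$ that is the union of a chain of positions from $H_\beta$, and for which $f_r$ is a bijection from $M_\beta$ onto $N_\beta$.

2) For a position $p\in H_\beta$, let $p*\beta$ be the $<^*$-least $\beta$-run extending $p$. It belongs to $H_{\beta+1}$.

3) Let $U$ be a block over $M_\beta$. Two $\beta$-runs $r,r'$ *agree on $U$* if $f_r$ and $f_{r'}$ act in the same way on the types over $M_\beta$ of tuples from $U$.

4) A position $p\in H_\beta$ *holds* $U$ if $f_r(U)$ is the same for all $\beta$-runs $r\supseteq p$. It *decides* $U$ if all these runs agree on $U$.

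The run in (2) exists. If $\beta$ is good, let AIS list $M_\beta\cup N_\beta$ in $\mu$ further moves. All intermediate positions, and hence all answers, lie in $H_\beta$. Otherwise take an increasing cofinal sequence $\langle\beta_i:i<\operatorname{cf}\beta\rangle$ of successor ordinals with $p\in H_{\beta_0}$. Let $p_i=(p\cup\bigcup_{j<i}p_j)*\beta_i$ and take the union.

The next claim is a perfect tree argument. It is where the failure of $2^\mu=\mu^+$ is used.

**2.4 Claim.** Let $\delta$ be good, let $r\in H_\delta$ be a position, and let $a\in M$. There are a position $q\supseteq r$ in $H_\delta$ and $y\in\mathfrak C$ such that every position $p\supseteq q$ in $H_\delta$ admits $(a,y)$. The symmetric statement holds for elements of $N$.

*Proof.* Let $t_p=f_p(\operatorname{tp}(a/\operatorname{dom}f_p))$. Say that $p$ and $p'$ *clash* if $t_p$ contains a formula whose negation is in $t_{p'}$.

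Suppose that every extension of $r$ in $H_\delta$ has two clashing extensions in $H_\delta$. Taking unions at limits, build a tree $\langle p_\nu:\nu\in{}^{<\mu}2\rangle$ of positions from $H_\delta$ in which $p_{\nu^\frown0}$ and $p_{\nu^\frown1}$ clash. Each branch gives a play of length at most $\mu^2$, after which AIS can still name $a$. The answers on different branches are distinct. So $|N|\ge2^\mu$, contrary to 0.7.

Hence some $q\supseteq r$ in $H_\delta$ has no clashing extensions in $H_\delta$. Consider a finite subset of $\bigcup\{t_p:q\subseteq p\in H_\delta\}$. Extend $q$ to $p\in H_\delta$ by naming its parameters. Since there are no clashes, $t_p$ includes this subset. So the union is consistent, and we let $y$ realize it. $\square$

We now follow a decreasing sequence of blocks through the levels $\beta<\lambda$, attaching a run to each. If the run were simply extended at every level, the game would soon be over. So we return to an earlier run whenever that run already decides the current block. This resembles the use of stacks in games of ordinal length [CrHo08].

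**2.5 Construction.** Let $w$ be a partial function from $H$ to $H$. A *$w$-history* passes through an increasing continuous sequence of *levels* $\beta<\lambda$. At level $\beta$ three things happen, in order.

- A provisional $\beta$-run $r'_\beta$ is computed from the earlier levels.
- A block $U_\beta$ over $M_\beta$ is chosen inside all the earlier blocks.
- A $\beta$-run $r_\beta$ is computed, agreeing with $r_\beta'$ on $U_\beta$.

Put $V_\beta=f_{r_\beta}(U_\beta)$. The blocks are the only free choices. Some levels are called *starts*. The rules are as follows.

**(a)** Level $0$ is a start, and $r_0'=r_0$ is the empty position.

**(b)** Let $\alpha$ be a start and $P=(U_\alpha,r_\alpha)$. If $P\notin\operatorname{dom}w$, the history is *stuck*. Otherwise let $q=w(P)$ if this is a position extending $r_\alpha$, and let $q=r_\alpha$ if not. Let $\beta_0>\alpha$ be least with $q\in H_{\beta_0}$.

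A *phase* now passes through consecutive levels $\beta\ge\beta_0$. Its last level is the first $\beta$ such that $q$ does not hold $U_\beta$. That level is the next start.

**(c)** Within the phase we also define ordinals $\pi(\beta)\in[\beta_0,\beta]$. Put
$$S_\beta=\{\xi\in[\beta_0,\beta):\pi(\eta)\ge\xi\text{ for all }\eta\in(\xi,\beta)\},$$
$$r'_\beta=\begin{cases}q*\beta_0&\text{if }\beta=\beta_0,\\ r_\xi*\beta&\text{if }S_\beta\text{ has a largest member }\xi,\\ \bigcup_{\xi\in S_\beta}r_\xi&\text{otherwise.}\end{cases}$$
If $r_\xi$ decides $U_\beta$ for some $\xi\in S_\beta$, let $\pi(\beta)$ be the least such $\xi$ and let $r_\beta=r_{\pi(\beta)}*\beta$. Otherwise let $\pi(\beta)=\beta$ and $r_\beta=r_\beta'$.

**(d)** Let $\beta$ be a limit of starts. If there have been $\mu$ starts, the history is stuck. Otherwise $\beta$ is a start, and $r'_\beta=r_\beta$ is the union of the runs at the earlier starts.

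**2.6 Claim.** The construction is well defined, and $r_\beta',r_\beta\in H_{\beta+1}$. Moreover, at each level $\beta>\beta_0$ of a phase:

- (a) $S_\beta$ is closed in $\beta$, contains $\beta_0$, and contains the predecessor of $\beta$ if there is one. Also $S_\beta\cap\eta\subseteq S_\eta$ for $\beta_0\le\eta\le\beta$.
- (b) If $\xi\in S_\beta$ and $\xi\le\eta<\beta$, then $q\subseteq r_\xi\subseteq r_\eta$.
- (c) If $\beta$ is a limit and $\xi=\max S_\beta$ exists, then $\pi(\eta)=\xi$ for cofinally many $\eta<\beta$.
- (d) $|S_\beta|<\mu$.

*Proof.* We use induction on the levels.

*Clauses (a), (b).* Clause (a) follows from the definition of $S_\beta$. For (b), use induction on $\eta>\xi$. We have $\xi\in S_\eta$, so $r_\xi\subseteq r'_\eta$. If $\pi(\eta)<\eta$, then $r_\xi\subseteq r_{\pi(\eta)}\subseteq r_\eta$, since $\pi(\eta)\ge\xi$. The case $\xi=\beta_0$ shows that all these runs extend $q$.

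*Clause (c).* Otherwise there is $\eta_0\in(\xi,\beta)$ with $\pi(\eta)>\xi$ for all $\eta\in(\eta_0,\beta)$. Let $\xi'$ be the least member of $S_{\eta_0+1}$ above $\xi$. For $\eta\in(\eta_0,\beta)$ we have $\pi(\eta)\in S_\eta\cup\{\eta\}$. So $\pi(\eta)$ either exceeds $\eta_0$ or belongs to $S_{\eta_0+1}$, and in both cases $\pi(\eta)\ge\xi'$. Thus $\xi'\in S_\beta$, a contradiction.

*Clause (d).* The phase has not ended before $\beta$, so $q$ holds $U_\eta$ for all $\eta\in[\beta_0,\beta)$.

In case (A), 1.3 shows that $q$ decides these blocks. Hence $\pi(\eta)=\beta_0$ throughout, and $|S_\beta|\le2$.

In case (B), we show that $S_\beta$ has order type at most $\chi^+$. If not, take $\eta\in S_\beta$ such that $S_\beta\cap\eta$ has order type $\chi^+$. By (a), this set is cofinal in $\eta$. By 1.5, the tuples from $V_\eta$ realize at most $\chi$ types over $N_\eta$. So for some $\xi\in S_\beta\cap\eta$, these types have distinct restrictions to $N_\xi$.

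Let $r\supseteq r_\xi$ be an $\eta$-run and let $\bar x$ be from $U_\eta$. Since $q$ holds $U_\eta$, the type $f_r(\operatorname{tp}(\bar x/M_\eta))$ is realized in $V_\eta$. Its restriction to $N_\xi$ is $f_{r_\xi}(\operatorname{tp}(\bar x/M_\xi))$, so the type does not depend on $r$. Thus $r_\xi$ decides $U_\eta$, and $\pi(\eta)\le\xi$. But $S_\beta$ has members strictly between $\xi$ and $\eta$, a contradiction.

*Well-definedness.* If $S_\beta$ has no largest member, it is cofinal in $\beta$. By (b) and (d), $r_\beta'$ is then a $\beta$-run in $H_{\beta+1}$. If $\pi(\beta)<\beta$, both $r_\beta$ and $r_\beta'$ extend $r_{\pi(\beta)}$, so they agree on $U_\beta$. Finally, the runs at the starts form a chain, so rule 2.5(d) also gives a $\beta$-run in $H_{\beta+1}$. $\square$

Although the runs of a history need not form a chain, they are coherent on the blocks being followed.

**2.7 Claim.** Let $\beta$ be a level and suppose that $r'_\beta$ admits $(\bar x,\bar y)$. Suppose also that $\bar x$ lies in every earlier $U_\eta$, or that $\bar y$ lies in every earlier $V_\eta$. Then $r_\eta$ and $r_\eta'$ admit $(\bar x,\bar y)$ for all earlier levels $\eta$.

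*Proof.* We use induction on $\beta$. By symmetry we treat only the assumption on $\bar x$. It is enough to deal with $r_\eta$, since it agrees with $r_\eta'$ on $U_\eta$.

If there is a last level $\eta$ before $\beta$, then $r_\eta\subseteq r_\beta'$, and the induction hypothesis applies.

Otherwise, by induction, the types $f_{r_\eta}(\operatorname{tp}(\bar x/M_\eta))$ increase with $\eta$. Let $\bar y'$ realize their union. It suffices to show that $r'_\beta$ admits $(\bar x,\bar y')$, for then $\bar y\equiv_{N_\beta}\bar y'$. This is clear if $r_\beta'$ is a union of earlier runs $r_\eta$.

In the remaining case $r'_\beta=r_\xi*\beta$, where $\xi=\max S_\beta$. This run is a union of positions $p\supseteq r_\xi$ from $H_\beta$. Given such a $p$, use 2.6(c) to find $\eta\in(\xi,\beta)$ with $p\in H_\eta$ and $\pi(\eta)=\xi$. Since $r_\xi$ decides $U_\eta$, the runs $p*\eta$ and $r_\eta$ agree on $U_\eta$. Hence $p$ admits $(\bar x,\bar y')$. $\square$

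**2.8 Definition.** The *history of $a\in M$* always chooses the block $U_\beta$ containing $a$. The *history of $b\in N$* chooses $U_\beta$ so that $b\in f_{r_\beta'}(U_\beta)$. By 2.7 and 1.2(b), these choices are legal. Each history *ends* at the first level $\beta$ at which its element belongs to $H_\beta$. At that level only $r_\beta'$ is computed.

**2.9 Claim.** There is $w$ for which the history of every element of $M$ or $N$ ends without getting stuck.

*Proof.* Fix a bijection $\lambda\to H$ that maps $\mu\cdot\alpha$ onto $H_\alpha$ for each $\alpha$. Through it, a condition of $\mathbb P_\mu$ becomes a pair $(w,s)$, where $w$ is a partial function on $H$, $s$ is a set of good ordinals, and $H_\delta$ is closed under $w$ for $\delta\in s$.

A history that ends is unchanged when $w$ is extended. So by $\mathrm{Ax}(\mu)$ it suffices to show, for each element $a$, that densely many conditions make the history of $a$ end.

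Let $(w,s)$ be given. Add to $s$ a good $\delta^*$ with $a,w\in H_{\delta^*}$. We follow the history of $a$ and extend $w$ when necessary. Suppose that the history reaches a start $\alpha$ and does not end there. Then $\alpha<\delta^*$. The pair $P=(U_\alpha,r_\alpha)$ is definable from $a$, $r_\alpha$ and $\mathfrak C$, so it belongs to $H_{\delta^*}$. Note also:

$(*)$ if $P\in H_\delta$, then $\alpha<\delta$.

Indeed, $M_\alpha=\operatorname{dom}f_{r_\alpha}\in H_\delta$, so $H_\delta$ contains an element of $M\setminus M_\alpha$.

If $P\notin\operatorname{dom}w$, let $\delta\in s$ be least with $P\in H_\delta$. Apply 2.4 to $\delta$, $r_\alpha$ and $a$, and set $w(P)=q$. Since $q\in H_\delta$, the closure requirements of $s$ are preserved.

For $\beta_0\le\beta\le\delta$, all $\beta$-runs extending $q$ admit the pair supplied by 2.4. So $q$ holds $U_\beta$ at these levels, as long as the history has not ended. Every later start therefore exceeds $\delta$, and by $(*)$ this $\delta$ is never used again.

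The pairs $P$ at different starts are distinct. Thus each start uses up a member of $s$ or a member of the original $\operatorname{dom}w$. Hence there are fewer than $\mu$ starts. The history is never stuck, so it ends, and the enlarged pair $(w,s)$ is a condition. $\square$

**2.10 Claim.** There is a bijection $F$ as promised after 2.1.

*Proof.* Fix $w$ from 2.9. If the history of $a\in M$ ends at level $\beta$, let $F(a)=f_{r_\beta'}(a)$. We prove the following by induction on the length of a non-empty tuple $\bar x$ from $M$:

$\circledast$ if the histories of all coordinates of $\bar x$ reach level $\beta$ and coincide below it, then $r_\beta'$ admits $(\bar x,F(\bar x))$.

Let $\gamma\ge\beta$ be the first level at which $\bar x$ does not lie in a single block. The histories coincide below $\gamma$, so they share $r_\gamma'$. Divide $\bar x$ into its part in $M_\gamma$ and its parts $\bar x_i$ in distinct blocks over $M_\gamma$.

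On the first part, $F$ agrees with $f_{r_\gamma'}$. Each $\bar x_i$ is shorter than $\bar x$, so $r_\gamma'$ admits $(\bar x_i,F(\bar x_i))$ by induction. By 1.2(c),(d), $r_\gamma'$ admits $(\bar x,F(\bar x))$. By 2.7, so does $r_\beta'$. This proves $\circledast$, and the case $\beta=0$ says that $F$ is elementary.

Finally, let the history of $b\in N$ end at level $\beta$, and put $a=f_{r_\beta'}^{-1}(b)\in M_\beta$. By 2.7, $a$ lies in all the earlier blocks $U_\eta$. So $a$ has the same history as $b$, and $F(a)=b$. $\square$

**2.11 Conclusion.** Theorem 0.2 and the implication (a)$\Rightarrow$(b) of Theorem 0.3 hold.

*Proof.* For 0.2, embed both orders in a monster dense linear order without endpoints. Partial isomorphisms are elementary there by quantifier elimination, so case (A) applies.

For 0.3, embed both uncolored models elementarily in $\mathfrak C$. During the first $\mu^2+1$ moves, ISO can always survive $\omega$ more, so her maps are elementary. Hence case (B) applies.

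In both cases $F$ preserves the colors, because each pair $(a,F(a))$ occurs in a play following $\sigma$. $\square$

## §3 Consistency of the axiom

**3.1 Claim.** PFA implies $\mathrm{Ax}(\aleph_0)$.

*Proof.* Let $K\prec\mathcal H(\theta)$ be countable and $\delta=K\cap\omega_1$. We may add $\delta$ to any condition in $K$. If $\delta\in s$, then $(w{\restriction}\delta,s\cap\delta)\in K$, and each of its extensions in $K$ is compatible with $(w,s)$. So $\mathbb P_{\aleph_0}$ is proper. $\square$

In general we add $\mu^{++}$ generics for $\mathbb P_\mu$ side by side. For $\mu=\aleph_0$ this is close to Asperó's forcing [As17]. We use a morass to control the side conditions.

**3.2 Fact** (Velleman [Ve84]). In $L$ there is a simplified $(\lambda,1)$-morass for every uncountable successor cardinal $\lambda$. It remains one in any extension preserving $\lambda$ and $\lambda^+$.

For $\alpha<\lambda$, let $\mathcal A_\alpha$ be the set of ranges of the morass maps from level $\alpha$ into $\lambda^+$. Let $\mathcal A_\alpha(B)=\{A\in\mathcal A_\alpha:A\subseteq B\}$. We use the following properties, for $\alpha<\varepsilon<\lambda$ and $B\in\mathcal A_\varepsilon$.

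- (a) Members of $\mathcal A_\alpha$ have size $<\lambda$, and any two meet in an initial segment of both.
- (b) $|\mathcal A_\alpha(B)|<\lambda$. For $A\in\mathcal A_\alpha$, the set $A\cap B$ is an initial segment of a member of $\mathcal A_\alpha(B)$.
- (c) Every finite subset of $\lambda^+$ lies in a member of some $\mathcal A_\alpha$. Every member of $\mathcal A_\alpha$ lies in a member of $\mathcal A_\varepsilon$.
- (d) If $\varepsilon$ is a limit, then $\bigcup_{\alpha<\varepsilon}\mathcal A_\alpha(B)$ is directed and has union $B$.

For (b), factor the map with range $A$ through level $\varepsilon$ as $g\circ f$, and write $B=\operatorname{ran}g'$. By (a), $A\cap B$ is an initial segment of $\operatorname{ran}(g'\circ f)$. There are fewer than $\lambda$ possible $f$.

**3.3 Claim.** Assume that $\mu^{<\mu}=\mu$, that $2^\mu=\lambda=\mu^+$, and that there is a simplified $(\lambda,1)$-morass. Then some $({<}\mu)$-closed, cardinal-preserving forcing of size $\lambda^+$ forces $\mathrm{Ax}(\mu)$.

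*Proof.* Let $\mathbb R$ consist of the pairs $(w,s)$, both of size $<\mu$, such that:

- $w$ is a partial function from $\lambda^+\times\lambda$ to $\lambda$;
- $s$ consists of pairs $(\delta,A)$, where $\delta<\lambda$ has cofinality $\mu$, and $A\subseteq\lambda^+$ is a singleton or an initial segment of a member of $\mathcal A_\delta$;
- $w[A\times\delta]\subseteq\delta$ for each $(\delta,A)\in s$.

Extension and union are taken coordinatewise. Clearly $\mathbb R$ is $({<}\mu)$-closed.

**Stage A: the chain condition.** Each condition mentions at most $\mu$ coordinates in $\lambda^+$, counting the members of its sets $A$. Also $\lambda^\mu=\lambda$. So among $\lambda^+$ conditions, the $\Delta$-system lemma gives two whose functions agree on all the coordinates mentioned by both. Their union is a condition. Hence $\mathbb R$ is $\lambda^+$-c.c.

Let $\mathbb R_\beta$ consist of the conditions mentioning only coordinates below $\beta$. Define $r{\restriction}\beta\in\mathbb R_\beta$ by restricting $w$ and intersecting each $A$ with $\beta$. If $r'\in\mathbb R_\beta$ extends $r{\restriction}\beta$, then $r\cup r'$ is a condition. So $\mathbb R_\beta$ is a complete subforcing, and every subset of $\lambda$ added by $\mathbb R$ is added by some $\mathbb R_\beta$ with $\beta<\lambda^+$.

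**Stage B: $\mathbb R_\beta$ preserves $\lambda$.** For large $\alpha<\lambda$, put $B_\alpha=B\cap\beta$, where $\beta\in B\in\mathcal A_\alpha$. By 3.2 this is a well-defined increasing continuous sequence with union $\beta$.

Let $K\prec\mathcal H(\theta)$ have size $\mu$, include $\mu$, contain the relevant objects, and be closed under sequences of length $<\mu$. Put $\delta=K\cap\lambda$. Then $\operatorname{cf}\delta=\mu$ and $K\cap\beta=B_\delta$. We need:

$(*)$ if $\alpha<\delta$ and $A\in\mathcal A_\alpha$, then $A\cap B_\delta$ is an initial segment of a member of $\mathcal A_\alpha\cap K$.

By 3.2(b),(d), $A\cap B_\delta=A\cap B_\varepsilon$ for some $\varepsilon\in(\alpha,\delta)$. Choose $B'\in\mathcal A_\varepsilon\cap K$ containing $\beta$. Then $\mathcal A_\alpha(B')\subseteq K$, and 3.2(b) gives $(*)$. Note that every initial segment of a member of $\mathcal A_\alpha\cap K$ belongs to $K$.

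We may add $(\delta,B_\delta)$ to any condition of $\mathbb R_\beta\cap K$. Let $r=(w,s)\in\mathbb R_\beta$ contain this pair. By $(*)$ and the closure of $K$, the condition
$$r_K=\bigl(w{\restriction}(B_\delta\times\delta),\ \{(\alpha,A\cap B_\delta):(\alpha,A)\in s,\ \alpha<\delta\}\bigr)$$
belongs to $K$.

Let $r'\in\mathbb R_\beta\cap K$ extend $r_K$. We check that $r\cup r'$ is a condition. The function and the requirements of $r'$ concern only arguments in $B_\delta\times\delta$, where $r'$ extends $r$. The function of $r'$ satisfies the requirements $(\alpha,A)\in s$ with $\alpha\ge\delta$ because its values are below $\delta$. It satisfies the others because $r'$ extends $r_K$.

So every condition containing $(\delta,B_\delta)$ is $K$-generic, and $\lambda$ is preserved.

**Stage C: the axiom.** The poset $\mathbb P_\mu$ and the equation $\mu^{<\mu}=\mu$ are unchanged in the extension. Any $\lambda$ dense subsets of $\mathbb P_\mu$ have $\mathbb R_\beta$-names for some $\beta<\lambda^+$. For $r=(w,s)\in\mathbb R$, put
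$$r(\beta)=\bigl(w(\beta,\cdot),\ \{\delta:\beta\in A\text{ for some }(\delta,A)\in s\}\bigr)\in\mathbb P_\mu.$$
Given $r$ and one of the names $\dot D$, find $r'\in\mathbb R_\beta$ extending $r{\restriction}\beta$, and $(w',s')$ extending $r(\beta)$, such that $r'\Vdash(w',s')\in\dot D$. Add to $r\cup r'$ the function $w'$ at coordinate $\beta$, and the pairs $(\delta,\{\beta\})$ for $\delta\in s'$. The result is a condition $r''$ with $r''(\beta)=(w',s')$.

So the conditions $r(\beta)$, for $r$ in the generic filter, generate a filter meeting all the given sets. $\square$

**3.4 Conclusion.** If ZFC is consistent, then it is consistent that $\mathrm{Ax}(\mu)$ holds for $\mu=\aleph_0$ and for a proper class of cardinals $\mu$.

*Proof.* Over $L$, iterate the forcings of 3.3 with Easton support. Take $\mu_0=\aleph_0$, and for $\xi>0$ let $\mu_\xi$ be the double successor of the size of the iteration below $\xi$. That part of the iteration is small enough to preserve the hypotheses of 3.3 at $\mu_\xi$. The part after stage $\xi$ adds no sequences of length $\mu_\xi^+$, so it preserves $\mathrm{Ax}(\mu_\xi)$. $\square$

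## §4 Theories with the independence property

We work in ZFC, with $\mu,\lambda,T,T_1$ as in 0.4. We may assume that $T_1$ has Skolem functions.

**4.1 Fact** (from the Ramsey theorem for ordered graphs [NeRo77]; see [Sc12]). There are a formula $\varphi$ in the vocabulary of $T$ and, for each linearly ordered graph $I$, a model $\mathrm{EM}(I)\models T_1$ generated by distinct tuples $\bar a_s$ ($s\in I$), such that:

- (a) the type of $\bar a_{\bar s}$ depends only on the quantifier-free type of $\bar s$, and not on $I$;
- (b) for $s<t$, $\varphi(\bar a_s,\bar a_t)$ holds if and only if $s$ and $t$ are adjacent.

A *$k$-sequence* is a sequence $\langle d_\xi:\xi<\lambda\rangle$ of $k$-element subsets of $\lambda$ with $\max d_\xi<\min d_\eta$ for $\xi<\eta$. We write $d(i)$ for the $i$-th member of $d$.

**4.2 Fact.** 1) (Rinot [Ri14], extending work of Shelah.) If $\mu>\aleph_0$, there is $c:[\lambda]^2\to\mu$ such that for every $k$-sequence and every color, there are $\xi<\eta$ with $c$ constantly of that color on $d_\xi\times d_\eta$.

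2) (Moore [Mo06, §4].) If $\mu=\aleph_0$, there is $\operatorname{osc}:[\lambda]^2\to\omega$ such that for every $k$-sequence and every $n<\omega$, there are $\xi$ and $\eta_0,\dots,\eta_n>\xi$ with
$$\operatorname{osc}(d_\xi(i),d_{\eta_m}(j))=\operatorname{osc}(d_\xi(i),d_{\eta_0}(j))+m\qquad(i,j<k,\ m\le n).$$

**4.3 Claim.** There are sets $\Gamma_u\subseteq[\lambda]^2$, for $u\in[\mu]^{<\omega}$, with the following property. Let an index $u$, a finite set $E$ of other indices, a $k$-sequence and $i^*<k$ be given. Then there are $\xi<\eta$ and $\xi'<\eta'$ such that:

- (a) for $v\in E$ and $i,j<k$, we have $\{d_\xi(i),d_\eta(j)\}\in\Gamma_v\iff\{d_{\xi'}(i),d_{\eta'}(j)\}\in\Gamma_v$;
- (b) $\{d_\xi(i^*),d_\eta(i^*)\}\in\Gamma_u$ and $\{d_{\xi'}(i^*),d_{\eta'}(i^*)\}\notin\Gamma_u$.

*Proof.* If $\mu>\aleph_0$, identify the colors with the indices and let $\Gamma_u=c^{-1}\{u\}$. Apply 4.2(1) to the color $u$ and to a color outside $E\cup\{u\}$.

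If $\mu=\aleph_0$, choose distinct primes $p_u$, and let $\Gamma_u$ consist of the pairs whose oscillation is divisible by $p_u$. Apply 4.2(2) with $n=p_u\prod_{v\in E}p_v$. As $m\le n$ runs through the multiples of $\prod_{v\in E}p_v$, the patterns in (a) stay fixed, while $m$ takes every residue modulo $p_u$. $\square$

The next construction is an ordered version of the one in [Sh:907], and the strategy in 4.5 is taken from there. The sets $\Gamma_u$ ensure that the difference between the two graphs survives the passage to Skolem hulls.

**4.4 Construction.** For $\ell=0,1$ we define an ordered graph $I_\ell$.

(A) The vertices of *level* $\alpha<\lambda$ are:

- the *rows* $(\alpha,x)$, where $x:\mu\to\mathbb Z$ has finite support and sum $\ell$;
- the *columns* $(\alpha,u,y)$, where $u\in[\mu]^{<\omega}$ and $y:\alpha\to\mathbb Z$ has finite support.

(B) A row $(\alpha,x)$ and a column $(\beta,u,y)$ are adjacent if and only if
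$$\alpha<\beta,\qquad\{\alpha,\beta\}\in\Gamma_u,\qquad\sum_{j\in u}x(j)=y(\alpha).$$
There are no other edges.

(C) Vertices are ordered first by level. Within a level, rows precede columns. Rows are ordered lexicographically by $x$. Columns are ordered by a fixed linear order on the indices $u$, and then lexicographically by $y$.

Let $M^\ell$ be the reduct of $\mathrm{EM}(I_\ell)$ to the vocabulary of $T$. It has cardinality $\lambda$.

**4.5 Claim.** $M^0$ and $M^1$ are $\mathrm{EF}_{\zeta,\lambda}$-equivalent for every $\zeta<\lambda$.

*Proof.* Let $h:\gamma\to\mu$ be injective. On the vertices of level below $\gamma$, define
$$g_h(\alpha,x)=(\alpha,\ x+\mathbf 1_{\{h(\alpha)\}}),\qquad g_h(\beta,u,y)=(\beta,\ u,\ y+\mathbf 1_{h^{-1}[u]\cap\beta}).$$
The set $h^{-1}[u]$ is finite. Translations preserve lexicographic orders, and both sides of the equation in 4.4(B) change by the same amount. So $g_h$ is an isomorphism between the parts of $I_0$ and $I_1$ below level $\gamma$. It induces an isomorphism of their Skolem hulls, and these isomorphisms increase with $h$.

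ISO fixes disjoint sets $Z_\varepsilon\subseteq\mu$ of size $\mu$, for $\varepsilon<\zeta$. At move $\varepsilon$ she extends the union of her earlier injections, using new values from $Z_\varepsilon$, until the hulls contain the elements named by AIS. $\square$

**4.6 Claim.** There is no elementary embedding of $M^0$ into $M^1$.

*Proof.* Suppose that $F$ is one. Write $F(\bar a_{(\alpha,0)})=\bar\tau_\alpha(\bar a_{\bar s_\alpha})$, with terms $\bar\tau_\alpha$ and a tuple $\bar s_\alpha$ from $I_1$. On a set $X\subseteq\lambda$ of size $\lambda$, the union of the supports of the rows in $\bar s_\alpha$ is a fixed set $u\in[\mu]^{<\omega}$. For $\alpha\in X$, write $F(\bar a_{(\alpha,u,0)})=\bar\rho_\alpha(\bar a_{\bar t_\alpha})$.

Let $D_\alpha$ be the finite set consisting of $\alpha$, the levels of the entries of $\bar s_\alpha\bar t_\alpha$, and the members of the supports of the functions $y$ in its columns. By the $\Delta$-system lemma we may shrink $X$ so that:

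- the terms $\bar\tau_\alpha,\bar\rho_\alpha$ and the quantifier-free type of $\bar s_\alpha\bar t_\alpha$ are constant;
- $D_\alpha=D\cup d_\alpha$, where $D<d_\alpha<d_\beta$ for $\alpha<\beta$ in $X$;
- the order isomorphism $D_\alpha\to D_\beta$ carries $\alpha,\bar s_\alpha,\bar t_\alpha$ to $\beta,\bar s_\beta,\bar t_\beta$, with the row functions and the column indices unchanged.

Then $\alpha=d_\alpha(i^*)$ for a fixed $i^*$. Let $E$ be the set of indices $v\ne u$ of the columns in $\bar t_\alpha$.

Consider the quantifier-free type of $\bar s_\alpha\bar t_\beta$ for $\alpha<\beta$ in $X$. Its order pattern is constant, and so are the edges inside either tuple. Entries with level in $D$ do not depend on $\alpha$ or $\beta$, so the edges touching them are constant too.

Any other edge joins a row $(\alpha',x)$ of $\bar s_\alpha$ to a column $(\beta',v,y)$ of $\bar t_\beta$, where $\alpha'\in d_\alpha$ and $\beta'\in d_\beta$. Since $\alpha'\notin D_\beta$, we have $y(\alpha')=0$. So this edge is present exactly when
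$$\{\alpha',\beta'\}\in\Gamma_v\quad\text{and}\quad\sum_{j\in v}x(j)=0.$$
For $v=u$ the sum is $1$, so there is no edge. Hence the quantifier-free type of $\bar s_\alpha\bar t_\beta$ is determined by the patterns of the $\Gamma_v$, for $v\in E$, on $d_\alpha\times d_\beta$.

By 4.1(a) and the elementarity of $F$, these patterns determine whether $M^0\models\varphi(\bar a_{(\alpha,0)},\bar a_{(\beta,u,0)})$. By 4.1(b), that holds exactly when $\{\alpha,\beta\}\in\Gamma_u$. This contradicts 4.3. $\square$

**4.7 Conclusion.** Theorems 0.4 and 0.3 hold.

*Proof.* Theorem 0.4 follows from 4.5 and 4.6. In 0.3, the implication (a)$\Rightarrow$(b) is 2.11, and (b)$\Rightarrow$(c) is immediate. If (a) fails, some expansion of a model of $T$ by finitely many unary predicates has the independence property. Applying 0.4 to its theory shows that (c) fails. $\square$

**4.8 Conclusion.** Let $T$ be a universal theory in a finite relational vocabulary. Assume $\mathrm{Ax}(\mu)$ and $(2^{\aleph_0})^+<\mu$, and let $\lambda=\mu^+$. Exactly one of the following holds.

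- (a) Every completion of $T$ is NIP, and any two $\mathrm{EF}_{\mu^2+\omega}$-equivalent models of $T$ of cardinality $\lambda$ are isomorphic.
- (b) Some completion $T'$ of $T$ has the independence property, and $(*)_{T',\lambda}$ holds.

*Proof.* By [BL22, Theorem 1.1], if all completions of such a theory are NIP, then all are monadically NIP. Now apply 0.3 and 0.4. $\square$

**4.9 Remark.** For uncolored models, we do not settle 0.1 for complete theories that are NIP but not monadically NIP. We also do not know whether 0.3 holds for countable $T$ and $\mu=\aleph_0$. The lower bound on $\mu$ is used only in 2.6(d).
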